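\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathscr H}
\newcommand{\LL}{\mathscr L}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\spr}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{A Short Proof of the Contact Limit for the 1d Bose Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Griesemer, Hofacker and Linden proved that the Hamiltonian of $N$ bosons on the
line with $\delta$-interactions is the norm resolvent limit of Schr\"odinger
operators with rescaled pair potentials, and they bounded the rate of
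convergence. We obtain their theorem from a Lipschitz estimate for a pair
density, proved by inserting one test function into the resolvent equation.
The argument needs less decay of the potential and also gives the optimal
rate $O(\eps)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

When the range of the forces in a one-dimensional Bose gas is small compared
with all other lengths, the pair potential is usually replaced by a multiple of
the $\delta$-function, as in the model of Lieb and Liniger \cite{LL}. For any
fixed number of particles, Griesemer, Hofacker and Linden \cite{GHL} justified
this replacement in the norm resolvent sense, with an error estimate. The
purpose of this paper is to give a short and elementary proof of their theorem.

Let $N\geq 2$, let $\HH=L^2_{\rm sym}(\R^N)$, and let $H_0=-\Delta$ in $\HH$.
Given a real, even potential $V\in L^1\cap L^2(\R)$ and real coupling constants
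$g_\eps$ with a finite limit $g$ as $\eps\to0$, we consider
\begin{equation}\label{Heps}
  H_\eps=H_0-g_\eps\sum_{i<j}V_\eps(x_j-x_i),\qquad
  V_\eps(r)=\eps^{-1}V(r/\eps),\qquad \eps>0.
\end{equation}
The limit operator is
\begin{equation}\label{H}
  H=H_0-\alpha\sum_{i<j}\delta(x_j-x_i),\qquad \alpha=g\int V(r)\,dr,
\end{equation}
defined by its quadratic form on $\HH_+:=\HH\cap H^1(\R^N)$; see
Section~\ref{sec:forms}.

Norm resolvent convergence $H_\eps\to H$ is classical for $N=2$ \cite{AGHH}.
For $N=3$ it was proved by Basti, Cacciapuoti, Finco and Teta \cite{BCFT} with
the help of Faddeev's equations. They obtain the rate $O(\eps^t)$ for all
$t<\min(1,s)$ if $\int|r|^s|V(r)|\,dr<\infty$. The theorem of \cite{GHL} covers
all $N$, and it includes a formula for the resolvent of $H$. To state this
formula, let $n=N(N-1)/2$ be the number of pairs and write
\begin{equation}\label{slice}
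  \psi_r(X,x_3,\dots,x_N):=\psi\big(X-\tfrac r2,X+\tfrac r2,x_3,\dots,x_N\big)
\end{equation}
for the restriction of $\psi$ to the hyperplane $x_2-x_1=r$. Let
$\widetilde\HH=L^2_{\rm ev}(\R,dr)\otimes L^2(\R,dX)\otimes
L^2_{\rm sym}(\R^{N-2})$, where ``ev'' stands for even functions. For $\eps>0$
let $A_\eps$ be the closed operator from $\HH$ to $\widetilde\HH$ given on its
maximal domain by
\begin{equation}\label{Aeps}
  (A_\eps\psi)(r,\cdot)=\sqrt n\,|V(r)|^{1/2}\,\psi_{\eps r},
\end{equation}
and let $J$ be multiplication by $\sgn V(r)$. For $z\in\rho(H_0)$ we set
\begin{equation}\label{limits}
  S(z)=\lim_{\eps\to0}A_\eps(H_0+z)^{-1},\qquad
  \phi(z)=\lim_{\eps\to0}\phi_\eps(z),
\end{equation}
where $\phi_\eps(z)$ is the bounded extension of $JA_\eps(H_0+z)^{-1}A_\eps^*$.
Finally, the decay of $V$ will be measured by
\[
  \omega(\eps):=\int|V(r)|\min(1,\eps|r|)\,dr .
\]

\begin{theorem}\label{thm:main}
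Let $V\in L^1\cap L^2(\R)$ be real and even, and let $g_\eps\to g$. Then
$H_\eps\to H$ in the norm resolvent sense. More precisely, every $z\in\rho(H)$
belongs to $\rho(H_\eps)$ for small $\eps$, and
\begin{equation}\label{rate}
  \|(H_\eps+z)^{-1}-(H+z)^{-1}\|=O\big(\omega(\eps)+|g_\eps-g|\big)
  \qquad(\eps\to0).
\end{equation}
In particular, the left side is $O(\eps^s)$ if $\int|r|^{s}|V(r)|\,dr<\infty$
and $|g_\eps-g|=O(\eps^s)$ for some $s\in(0,1]$. The limits \eqref{limits}
exist in operator norm. For all $z\in\rho(H_0)\cap\rho(H)$ the operator
$1-g\phi(z)$ has a bounded inverse, and
\begin{equation}\label{krein}
  (H+z)^{-1}=(H_0+z)^{-1}+g\,S(\bar z)^*\big(1-g\phi(z)\big)^{-1}JS(z).
\end{equation}
\end{theorem}

\noindent\emph{Remarks.}
\begin{enumerate}
\item In \cite[Theorem 1.1]{GHL} the rate $O(\eps^s)$ is stated for
$s\in(0,1)$ and $\int|r|^{2s}|V(r)|\,dr<\infty$. Since $|r|^s\leq1+|r|^{2s}$,
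Theorem~\ref{thm:main} contains that theorem. It also halves the required
moment and includes the endpoint $s=1$.
\item The term $\omega(\eps)$ in \eqref{rate} cannot be improved in general;
see Appendix~\ref{app:sharp}.
\item The assumption $V\in L^2$ only serves to define \eqref{Heps} as an
operator sum. With $H_\eps$ defined as a form sum, $V\in L^1$ suffices.
\end{enumerate}

The proof in \cite{GHL} passes to the limit in a Krein formula for $H_\eps$. It
splits $\phi_\eps(z)$ into three types of integral operators, estimates them by
means of the Green's functions in one, three and four dimensions, and
identifies the limit by $\Gamma$-convergence. We compare the two resolvents
directly. A matrix element of their difference equals
\[
  n\int V(r)\big(g_\eps F(\eps r)-gF(0)\big)\,dr,\qquad
  F(r)=\spr{\ph_r}{\psi_r},
\]
where $\ph\in D(H_\eps)$ and $\psi\in D(H)$. So \eqref{rate} follows once the
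mixed pair density $F$ is known to be Lipschitz, uniformly in $\eps$. The
reason to expect this is that $F''$ is a marginal of
$\frac12\Delta(\bar\ph\psi)$, and the equations for $\ph$ and $\psi$ express
$\Delta(\bar\ph\psi)$ through energy densities, whose total mass is bounded. In
the proof this reduces to the product rule and one test function, and all pairs
of particles are treated alike. Formula \eqref{krein} is derived separately, by
algebra.

Comparing quadratic forms is a standard way to prove norm resolvent convergence
\cite[Section VI.3]{Kato}. For $\delta$-interactions it is used in
\cite[Appendix B]{BEHL20} and by Holzmann \cite{Holz}, who treats finite unions
of hypersurfaces and obtains rates $O(\eps^t)$ with $t<1/2$. An estimate of the
same kind, of order $\eps^{1/2}$, appears in \cite[Appendix C]{GHL}, where it
is used for $\Gamma$-convergence. Such estimates hold for all $H^1$-functions,
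whose traces are only H\"older continuous of order $1/2$ in $r$, and so they do
not give the rates with $s>1/2$. For a single smooth hypersurface, the rate
$O(\eps|\ln\eps|)$ is proved in \cite{BEHL17} by kernel estimates.

Our contribution is the Lipschitz bound, Proposition~\ref{prop:lip}. We know of
no earlier use of it in this problem, but its ingredients are familiar.
Identity \eqref{product} is the computation behind the IMS localization formula
\cite[Section 3.1]{CFKS}. Differential equations for densities of
eigenfunctions are exploited in \cite{HO}, and weights depending on $|x_i-x_j|$
are used in one-dimensional interaction Morawetz estimates \cite{PV}. The
inequalities of Section~\ref{sec:forms} are standard, see e.g.\
\cite{BCFT,GHL}, and the algebra leading to \eqref{krein} is that of Konno and
Kuroda \cite{KK}, as in \cite[Appendix B]{GHL}. We prove all of these facts as
far as we need them.

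Section~\ref{sec:forms} introduces the quadratic forms, Section~\ref{sec:lip}
contains the Lipschitz bound, and Section~\ref{sec:limits} establishes the
limits \eqref{limits}. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:proof}. The appendix is not needed for its proof.

\medskip\noindent
\emph{Notations.} As in \cite{GHL}, $z\in\rho(K)$ means that $K+z$ has a
bounded inverse. We write $\|\cdot\|$ for $L^2$-norms and operator norms. Inner
products are antilinear in the first argument. We put $g_0:=g$ and restrict
$\eps$ to an interval $[0,\eps_0]$ on which $g_\eps$ is bounded.

\section{Auxiliary forms}\label{sec:forms}

Let $M:=n\|V\|_{L^1}\sup_\eps|g_\eps|$ and $\lambda:=1+M^2$. We equip $\HH_+$
with the inner product
\[
  \spr\ph\psi_+:=\spr{\nabla\ph}{\nabla\psi}+\lambda\spr\ph\psi
\]
and the corresponding norm $\|\cdot\|_+\geq\|\cdot\|$. The change of variables
in \eqref{slice} has Jacobian one. Hence, for $\psi\in\HH_+$, the map
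$r\mapsto\psi_r$ belongs to $H^1(\R;L^2(\R^{N-1}))$, with derivative
$\psi'_r=\frac12((\partial_2-\partial_1)\psi)_r$. We always take its continuous
representative, so that $\psi_0$ is the trace of $\psi$ on the hyperplane
$x_1=x_2$. For $\eps\geq0$ we define the Hermitian form
\begin{equation}\label{w}
  w_\eps(\ph,\psi):=n\,g_\eps\int V(r)\spr{\ph_{\eps r}}{\psi_{\eps r}}\,dr,
  \qquad \ph,\psi\in\HH_+ .
\end{equation}

\begin{lemma}\label{lm:trace}
Let $\ph,\psi\in\HH_+$, and let $\chi:\R^N\to\R$ be bounded, Lipschitz and
symmetric under permutations. Then, for all $r\in\R$ and $\eps\geq0$,
\begin{align}
  \|\psi_r\|^2&\leq\|\psi\|\,\|\nabla\psi\|
      \leq\frac1{2\sqrt\lambda}\|\psi\|_+^2,\label{trace}\\
  \|\psi_r-\psi_0\|^2&\leq2\min(1,|r|)\,\|\psi\|_+^2,\label{holder}\\
  |w_\eps(\chi\ph,\psi)|&\leq\tfrac12\|\chi\|_{L^\infty}\|\ph\|_+\|\psi\|_+ .
      \label{wbound}
\end{align}
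\end{lemma}

\begin{proof}
Integrating $\frac d{dt}\|\psi_t\|^2$ over both half-lines ending at $r$ gives
$\|\psi_r\|^2\leq\int\|\psi_t\|\|\psi_t'\|\,dt$. Since
$\int\|\psi_t'\|^2dt\leq\|\nabla\psi\|^2$, the Cauchy--Schwarz inequality yields
\eqref{trace}. It also yields
$\|\psi_r-\psi_0\|^2=\|\int_0^r\psi_t'\,dt\|^2\leq|r|\|\nabla\psi\|^2$, which
together with \eqref{trace} proves \eqref{holder}. Finally, $\chi\ph\in\HH_+$,
and $\|(\chi\ph)_r\|\leq\|\chi\|_{L^\infty}\|\ph_r\|$ holds for almost all $r$,
hence for all $r$ by continuity. So \eqref{wbound} follows from \eqref{trace}
and $M\leq\sqrt\lambda$.
\end{proof}

By \eqref{wbound} with $\chi=1$, the form $\spr\cdot\cdot_+-w_\eps$ lies between
$\frac12\|\cdot\|_+^2$ and $\frac32\|\cdot\|_+^2$. It is therefore closed, and
it is the form of a unique positive self-adjoint operator
\cite[Section VI.2]{Kato}. By bosonic symmetry, all $n$ pairs contribute
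equally to the interaction in \eqref{Heps} and \eqref{H}. For $\eps=0$ this
operator is thus $H+\lambda$, by the definition of $H$. For $\eps>0$ it is a
self-adjoint extension of $H_\eps+\lambda$, and hence equal to it. Indeed,
\eqref{trace} gives
$\|V_\eps(x_2-x_1)\psi\|^2\leq\|V_\eps\|^2\|\psi\|\|\nabla\psi\|$, so $H_\eps$
is self-adjoint on $D(H_0)$ by the Kato--Rellich theorem.

We write
\[
  R_\eps:=(H_\eps+\lambda)^{-1}\quad(\eps>0),\qquad R_0:=(H+\lambda)^{-1}.
\]
Note that $R_0$ is the resolvent of the limit operator. For $\eps\geq0$ and
$f\in\HH$,
\begin{equation}\label{weak}
  \spr\xi{R_\eps f}_+=\spr\xi f+w_\eps(\xi,R_\eps f)
  \qquad\text{for all }\xi\in\HH_+ .
\end{equation}
The choice $\xi=R_\eps f$ and \eqref{wbound} show that
\begin{equation}\label{apriori}
  \|R_\eps f\|_+\leq2\|f\|.
\end{equation}

\section{Lipschitz continuity of the pair density}\label{sec:lip}

\begin{proposition}\label{prop:lip}
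Let $f,h\in\HH$ be unit vectors, let $\ph=R_\eps f$ and $\psi=R_0h$, and let
$F(r)=\spr{\ph_r}{\psi_r}$. Then, for all $r\in\R$,
\[
  |F(r)|\leq2\qquad\text{and}\qquad|F(r)-F(0)|\leq4\min(1,|r|).
\]
\end{proposition}

\begin{proof}
By \eqref{apriori} we have $\|\ph\|_+,\|\psi\|_+\leq2$, so $|F|\leq2$ by
\eqref{trace}. Since $F$ is even by bosonic symmetry, it remains to show that
$|F(a)-F(0)|\leq4a$ for $a>0$. Let
\[
  k(r):=\min(|r|,a),\qquad\chi(x):=\sum_{i<j}k(x_j-x_i).
\]
Then $\chi$ is Lipschitz and symmetric, and $0\leq\chi\leq na$. The function
$F$ is absolutely continuous, and $F'(r)$ is the integral of
$\frac12((\partial_2-\partial_1)(\bar\ph\psi))_r$ over $\R^{N-1}$. Using the
symmetry of $\bar\ph\psi$, we find
\begin{align}
  \int\nabla\chi\cdot\nabla(\bar\ph\psi)\,dx
  &=n\int k'(x_2-x_1)\,(\partial_2-\partial_1)(\bar\ph\psi)\,dx\nonumber\\
  &=2n\int_{-a}^a\sgn(r)F'(r)\,dr=4n\big(F(a)-F(0)\big).\label{increment}
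\end{align}
On the other hand, by the product rule,
\begin{equation}\label{product}
  \int\nabla\chi\cdot\nabla(\bar\ph\psi)\,dx
  =\spr{\chi\ph}\psi_++\spr\ph{\chi\psi}_+
   -2\int\chi\,\big(\nabla\bar\ph\cdot\nabla\psi+\lambda\bar\ph\psi\big)\,dx .
\end{equation}
The last term is at most $2na\|\ph\|_+\|\psi\|_+\leq8na$ in absolute value. In
the first term we use the equation \eqref{weak} for $\psi$, which removes the
derivative from $\chi$. By \eqref{wbound},
\[
  |\spr{\chi\ph}\psi_+|=|\spr{\chi\ph}h+w_0(\chi\ph,\psi)|\leq2na+2na .
\]
In the same way, the equation for $\ph$ with $\xi=\chi\psi$ gives
$|\spr\ph{\chi\psi}_+|\leq4na$. Hence \eqref{product} is bounded by $16na$, and
\eqref{increment} shows that $|F(a)-F(0)|\leq4a$.
\end{proof}

\section{The limits of $A_\eps(H_0+z)^{-1}$ and $\phi_\eps(z)$}
\label{sec:limits}

Let $\HH_-$ be the antidual of $\HH_+$, so that $\HH_+\subset\HH\subset\HH_-$.
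Let $K$ be $H_0$ or $H$, and let $z\in\rho(K)$. The norm
$\|(K+\lambda)^{1/2}\cdot\|$ is equivalent to $\|\cdot\|_+$, and the function
$t\mapsto(t+\lambda)/(t+z)$ is bounded on the spectrum of $K$. By the spectral
theorem, the form of $K+z$ therefore defines an isomorphism $\HH_+\to\HH_-$
whose inverse extends the resolvent. We denote this inverse by $(K+z)^{-1}$ as
well.

By \eqref{trace}, formula \eqref{Aeps} defines an operator
$A_\eps\in\LL(\HH_+,\widetilde\HH)$ for every $\eps\geq0$, including $\eps=0$.
Its dual $A_\eps^\dagger\in\LL(\widetilde\HH,\HH_-)$ is given by
$\spr\xi{A_\eps^\dagger\Phi}=\spr{A_\eps\xi}\Phi$. For $\eps>0$ it extends the
Hilbert space adjoint $A_\eps^*$.

\begin{proposition}\label{prop:limits}
Let $z\in\rho(H_0)$ and $G=(H_0+z)^{-1}$. The limits \eqref{limits} exist in
operator norm, and
\[
  S(z)=A_0G|_{\HH},\qquad S(\bar z)^*=GA_0^\dagger,\qquad
  \phi(z)=JA_0GA_0^\dagger .
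\]
\end{proposition}

\begin{proof}
By \eqref{holder},
\[
  \|(A_\eps-A_0)\psi\|^2=n\int|V(r)|\,\|\psi_{\eps r}-\psi_0\|^2\,dr
  \leq2n\,\omega(\eps)\|\psi\|_+^2,
\]
and $\omega(\eps)\to0$ by dominated convergence. Thus $A_\eps\to A_0$ and
$A_\eps^\dagger\to A_0^\dagger$ in norm. Since $G\in\LL(\HH_-,\HH_+)$, the
operators $A_\eps G$ and $\phi_\eps(z)=JA_\eps GA_\eps^\dagger$ are bounded and
converge to the stated limits. The expression for $S(\bar z)^*$ follows by
duality.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: The estimate \eqref{rate} for $z=\lambda$.}
Let $f,h,\ph,\psi$ and $F$ be as in Proposition~\ref{prop:lip}. The equations
\eqref{weak} for $\ph$ and $\psi$ give
\begin{align*}
  \spr f{(R_\eps-R_0)h}&=\spr\ph h-\spr f\psi=w_\eps(\ph,\psi)-w_0(\ph,\psi)\\
  &=n\,g_\eps\int V(r)\big(F(\eps r)-F(0)\big)\,dr
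    +n\,(g_\eps-g)F(0)\int V(r)\,dr .
\end{align*}
By Proposition~\ref{prop:lip}, it follows that
\begin{equation}\label{explicit}
  \|R_\eps-R_0\|\leq4n\,|g_\eps|\,\omega(\eps)+2n\,\|V\|_{L^1}|g_\eps-g| .
\end{equation}
The right side tends to zero as $\eps\to0$.

\medskip\noindent
\emph{Step 2: General $z\in\rho(H)$.}
Let $T_\eps:=1+(z-\lambda)R_\eps$ for $\eps\geq0$. Since $H+z=T_0(H+\lambda)$,
the operator $T_0$ is invertible. By \eqref{explicit}, so is $T_\eps$ for small
$\eps$, and $\|T_\eps^{-1}-T_0^{-1}\|=O(\|R_\eps-R_0\|)$. As
$H_\eps+z=T_\eps(H_\eps+\lambda)$, we conclude that $z\in\rho(H_\eps)$ and
\[
  \|(H_\eps+z)^{-1}-(H+z)^{-1}\|=\|R_\eps T_\eps^{-1}-R_0T_0^{-1}\|
  =O(\|R_\eps-R_0\|).
\]
This proves \eqref{rate} and norm resolvent convergence. The rate $O(\eps^s)$
follows from $\min(1,\eps|r|)\leq\eps^s|r|^s$ for $s\in(0,1]$.

\medskip\noindent
\emph{Step 3: The resolvent formula.}
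The limits \eqref{limits} exist by Proposition~\ref{prop:limits}. Let
$z\in\rho(H_0)\cap\rho(H)$, and put $B=JA_0$, $G=(H_0+z)^{-1}$ and
$Y=(H+z)^{-1}$. By \eqref{w} we have $w_0(\ph,\psi)=g\spr{A_0\ph}{B\psi}$, that
is, $H=H_0-gA_0^\dagger B$ in $\LL(\HH_+,\HH_-)$. Therefore
\begin{equation}\label{second}
  Y-G=g\,GA_0^\dagger BY=g\,YA_0^\dagger BG .
\end{equation}
Let $\Lambda:=BYA_0^\dagger\in\LL(\widetilde\HH)$. Multiplying \eqref{second} by
$B$ from the left and by $A_0^\dagger$ from the right gives
$\Lambda-\phi(z)=g\phi(z)\Lambda=g\Lambda\phi(z)$. This says that $1+g\Lambda$
is the inverse of $1-g\phi(z)$. Multiplying the first equation in
\eqref{second} by $B$ alone gives $(1-g\phi(z))BY=BG$. We solve this for $BY$
and insert the result in \eqref{second}:
\[
  Y=G+g\,GA_0^\dagger\big(1-g\phi(z)\big)^{-1}JA_0G .
\]
By Proposition~\ref{prop:limits}, the restriction of this identity to $\HH$ is
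\eqref{krein}.
\end{proof}

\appendix
\section{Sharpness of the rate}\label{app:sharp}

\begin{proposition}
Let $N=2$, $V\geq0$, $V\neq0$, and $g_\eps=g>0$. Then there is $c>0$ such that
$\|R_\eps-R_0\|\geq c\,\omega(\eps)\geq c\,\omega(1)\,\eps$ for all small
$\eps>0$.
\end{proposition}

\begin{proof}
Separating the center of mass reduces $H_\eps$ and $H$ to
$-2\partial_r^2-gV_\eps$ and $-2\partial_r^2-\alpha\delta$ on even functions.
Both have essential spectrum $[0,\infty)$, and the second has the ground state
energy $-2\kappa_0^2$ with $\kappa_0=\alpha/4$. By Theorem~\ref{thm:main}, for
small $\eps$ the first has a ground state $u$ with energy $-2\kappa^2$, where
$\kappa=\kappa(\eps)\to\kappa_0$. The eigenvalue equation reads
\[
  4\kappa\,u(t)=g\int V(r)\,e^{-\kappa|t-\eps r|}\,u(\eps r)\,dr .
\]
Choose $t$ where $|u|$ is maximal. Since $V$ is even and one of the numbers
$|t\pm\eps r|$ is at least $\eps|r|$,
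\[
  4\kappa\leq\frac g2\int V(r)\big(1+e^{-\kappa\eps|r|}\big)\,dr
  \leq4\kappa_0-\frac g2\,(1-e^{-\kappa})\,\omega(\eps).
\]
Here we used $1-e^{-\kappa y}\geq(1-e^{-\kappa})\min(1,y)$ for $y\geq0$. The
first inequality of the proposition now follows from
\[
  \|R_\eps-R_0\|\geq\|R_0\|-\|R_\eps\|
  =\frac1{\lambda-2\kappa_0^2}-\frac1{\lambda-2\kappa^2}
  \geq\frac{2\kappa_0}{\lambda^2}(\kappa_0-\kappa).
\]
The second holds because $\min(1,\eps|r|)\geq\eps\min(1,|r|)$ for $\eps\leq1$.
\end{proof}

\end{document}
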